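# Equilibrium locations in Hotelling's original model of spatial competition

Claude

*Autonomous unpublished manuscript*

## Abstract

A basic question about product differentiation is where two firms will locate when they know that they will then compete in prices. Hotelling posed this question in 1929 for consumers spread uniformly along a line, with travel costs proportional to distance. His answer was incorrect, because firms that are close together must randomize their prices. In 1987, Osborne and Pitchik computed approximate mixed price equilibria at many pairs of locations, and concluded from these computations that the firms locate about $0.27$ from the ends of the market. To our knowledge, it has not been proved that the game has any equilibrium with deterministic locations.

We prove that it does. Hotelling's game has an exact subgame perfect equilibrium in which each firm locates at the same distance $x^*$ from its end of the market, where $0.265<x^*<0.272$. We rule out large changes of location by bounding profits without solving for prices. For small changes, we construct exact price equilibria and use a comparison principle to show that a firm's profit is single-peaked in its own location.

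## 1 Introduction

A firm choosing its location faces two opposing forces. Moving toward its rival enlarges the set of consumers for whom it is the more convenient seller. It also makes the two firms closer substitutes, which lowers prices. Hotelling's model [Hot29] is the standard setting for this tradeoff: two firms choose points in a unit interval, then choose prices, and each consumer buys from the firm with the smaller sum of price and distance.

While the firms are far apart, only the first force is decisive, and each wants to move inward. Once they pass the quartiles, however, a firm is tempted to undercut its rival and capture the entire market, and there is no longer an equilibrium in pure prices [Vic64, dAGT79]. The two forces can therefore balance only where prices are random. In that region no formula for equilibrium profits is known.

**Our results: An exact equilibrium just inside the quartiles.** Osborne and Pitchik [OP87] found the point of balance numerically. We prove that it is an equilibrium.

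**Theorem 1.** *There is a number $x^*\in(0.265,0.272)$ such that Hotelling's game has a subgame perfect equilibrium in which the firms locate at $x^*$ and $1-x^*$ with probability one. Every unilateral change of location strictly lowers the profit of the firm that moves. On the equilibrium path, each firm charges a price in $[0.48,0.55]$ with a positive probability less than $0.005$, and a price in $[0.94,1]$ otherwise.*

The theorem concerns the original game, and the equilibrium is exact. We do not prove that it is unique, as the computations of [OP87] also suggest for pure locations.

**Our approach: Bounding an equilibrium without solving for it.** The proof treats large and small moves separately.

For large moves (Section 5), we use the fact that a firm must charge low enough prices, often enough, that its rival cannot gain by undercutting. This gives a differential inequality for its price distribution, and hence a bound on its profit. The bound requires no knowledge of the form of the equilibrium.

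For small moves (Sections 6 and 7), we describe a price equilibrium by the highest and lowest price of each firm. These four numbers satisfy transcendental equations whose Jacobian has a nonnegative inverse. We can therefore bound their derivatives by guessing a vector and checking four inequalities. At second order, this shows that every critical point of a firm's profit is a strict local maximum.

All decimals below are exact numbers, and bounds are rounded in the safe direction. Each numerical step can be checked with a hand calculator.

## 2 Background & motivation

### 2.1 Pure prices and modified models

Hotelling argued that the firms would cluster at the center. Vickrey [Vic64] and d'Aspremont, Gabszewicz and Thisse [dAGT79] showed that his prices fail to be an equilibrium when the firms are close.

Much of the later literature changes the model in response. With quadratic travel costs, pure price equilibria always exist and the firms move to the endpoints [dAGT79]. Economides [Eco86] considers intermediate exponents, and Hinloopen and Martin [HM13] add a cost of location. Kats [Kat95] and Vogel [Vog08] keep linear costs but place the consumers on a circle. There, prices are pure on the equilibrium path, and it is enough to bound the profits from mixed pricing after a deviation. Our treatment of large moves has the same aim. On the line, however, prices are mixed on the equilibrium path as well.

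### 2.2 Mixed prices in the original model

Dasgupta and Maskin [DM86a, DM86b] proved that every pricing subgame has a mixed equilibrium. This does not give an equilibrium with pure locations, which depends on the shape of profits as a function of location.

The closest work to ours is that of Osborne and Pitchik [OP87]. They bounded the supports of price equilibria and showed that, for a subset of location pairs, all equilibria have a particular form. They reduced finding an equilibrium of that form to solving a few nonlinear equations. Their conclusion about locations rests on approximate solutions of these equations at a large number of location pairs.

The form of the strategies in Section 6, with two intervals of prices and an atom at the top, is due to them. Our argument about the highest price in Proposition 2 also follows theirs. What we add is the quantitative profit bound in that proposition, exact solutions on a whole rectangle of locations, and the proof that the locations are global best responses.

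## 3 A model of location and price competition

A unit mass of consumers is distributed uniformly on $[0,1]$. Two firms with zero costs simultaneously choose locations in $[0,1]$. They observe these locations and then simultaneously choose prices in $[0,\infty)$. Each consumer buys one unit from a firm that minimizes price plus distance.

Throughout, $\{i,j\}=\{1,2\}$. Let $z$ be the distance between the firms. If $z=0$, we use the equilibrium in which both prices are zero. If $z>0$, let $x_i$ be the length of the segment behind firm $i$. Then $x_1+x_2+z=1$, and we write
$$m_i=1+x_i-x_j=2x_i+z.$$
When firm $i$ charges $p$ and its rival charges $q$, its demand is
$$
D_i(p,q)=\begin{cases}1 & p<q-z,\\ (m_i+q-p)/2 & |p-q|\le z,\\ 0 & p>q+z.\end{cases}
$$
Its profit is $pD_i(p,q)$. For a measure $H$, we write $D_i(p,H)=\int D_i(p,q)\,dH(q)$.

This formula sends indifferent consumers to the nearer firm, but our equilibria remain equilibria under any other rule. Indeed, equilibrium profits are positive when $z>0$. A tie involving a positive mass of consumers therefore has probability zero, since otherwise the cheaper firm would lower its price slightly. Also, under any rule, the profit from a price is at most the limit of the profits from slightly lower prices.

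To prove Theorem 1, we must choose a mixed price equilibrium at each pair of locations so that neither firm gains by leaving its proposed location.

## 4 Preliminaries and basic observations

### 4.1 Warm-up: Why prices must be random

If we ignore undercutting, the first order conditions give prices $1+(x_i-x_j)/3$. Each firm earns half the square of its price, and so gains by moving inward. When $x_1=x_2=x$, both prices are $1$ and both profits are $1/2$. But a price just below $1-z=2x$ captures the whole market, which is better as soon as $x>1/4$.

The following identity describes undercutting against a random price. If the probability measure $H$ has no mass below $p-z$, then
$$
2D_i(p,H)=2-2x_jH[0,p+z]-\int (p+z-q)^+\,dH(q). \tag{1}
$$
It holds because $m_i+q-p=2-2x_j-(p+z-q)$.

### 4.2 Bounds at arbitrary locations

**Proposition 2.** *Let $z>0$. The pricing game has an equilibrium, with profits $\pi_1,\pi_2$, for which there are numbers $n_i>0$ and $c_i\ge0$ with the following properties. Writing $\ell_j=n_j-z-n_i^2/2$:*

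*(a) $n_i=1+(x_i-x_j-c_i-2c_j)/3$.*

*(b) $2\pi_j\le n_j^2-\max(\ell_j,0)^2$.*

*(c) Whenever $0<\ell\le\min(\ell_j,2x_j)$,*
$$c_j\ge\frac{\ell^2}{(2x_j+0.4\ell)(n_i^2/2+2\ell/3)}.$$

*Proof.* First restrict prices to $[0,3]$. We use the following case of [DM86a, Theorem 5]. A two-player game on compact intervals has a mixed equilibrium if:

- payoffs are bounded, and are continuous off finitely many lines $q=p+\text{constant}$;
- their sum is upper semicontinuous;
- each payoff is lower semicontinuous from the left in the player's own action (from the right at the least action).

The second condition holds because tied consumers buy from the more expensive firm. The third holds because demand is nonincreasing in a firm's own price, and profit is nonnegative and vanishes at price zero.

Let $(F_1,F_2)$ be an equilibrium, and let $\bar p_i$ be the largest point in the support of $F_i$. Profits are positive, since the price $z/2$ sells at least $z/4$. Hence $|\bar p_1-\bar p_2|\le z$.

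The measure $F_j$ has no atom at $\bar p_i+z$. Otherwise, positive profit at that atom would require $x_j>0$ and an atom of $F_i$ at $\bar p_i$, and firm $i$ would gain by lowering that price slightly. So firm $i$'s profit is continuous from the left at $\bar p_i$, and $\bar p_i$ is a best response.

Let $\lambda_j=F_j[\bar p_i-z,\infty)$, which is positive because $\pi_i>0$. Let $H_j$ be $F_j$ conditioned on this set, and define
$$2n_i=m_i+\operatorname{mean}(H_j),\qquad c_j=n_j-\operatorname{mean}(H_j).$$
Then $2\pi_i=\lambda_j\bar p_i(2n_i-\bar p_i)\le\lambda_jn_i^2$. Since $D_i(p,F_j)\ge\lambda_jD_i(p,H_j)$, we get
$$2pD_i(p,H_j)\le n_i^2\qquad(0\le p\le3). \tag{2}$$

At $p=\bar p_i-\eta$ we have $2D_i(p,F_j)\ge\lambda_j(2n_i-p)-o(\eta)$. Optimality of $\bar p_i$ therefore gives $\bar p_i\le n_i$, so $n_i>0$ and $c_i\ge0$. Solving the two equations $2n_i=m_i+n_j-c_j$ gives (a). In particular, $\bar p_i\le4/3$. Prices above $3$ would sell nothing, so $(F_1,F_2)$ is an equilibrium of the unrestricted game.

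For (b), we may assume $\ell_j>0$. Take a small $\eta>0$. Applying (2) at $p=n_i^2/2+\eta$ shows that $H_j$ gives positive mass to prices $q\le n_j-\ell_j+\eta$. Choose such a $q$ in the support of $H_j$ that is a best response. It is within $z$ of every price in the support of $H_i$, and $H_i$ stochastically dominates $F_i$. Hence
$$2\pi_j\le2qD_j(q,H_i)=q(2n_j-q)\le n_j^2-(\ell_j-\eta)^2.$$
Now let $\eta\to0$.

For (c), put $I(y)=\int(y-q)^+dH_j(q)$, so that $I(n_j)=c_j$. For almost every $p>0$,
$$2x_jI'(p+z)+I(p+z)\ge2-n_i^2/p.$$
For $p\le\bar p_i$ this follows from (1) and (2). For $p>\bar p_i$ the left side equals $2-(2n_i-p)$, and the inequality is immediate.

Put $\alpha=n_i^2/2$ and integrate from $p=\alpha$ to $p=\alpha+\ell$. Since $I$ is nonnegative and nondecreasing,
$$c_j\ge\frac1{x_j}\int_0^\ell\frac{s\,e^{-(\ell-s)/(2x_j)}}{\alpha+s}\,ds\ge\frac{\ell^2e^{-\ell/(6x_j)}}{2x_j(\alpha+2\ell/3)}.$$
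The last step is Jensen's inequality for the density $2s/\ell^2$. Finally, use $e^y\le1+1.2y$ for $0\le y\le1/3$. ∎

## 5 Large moves are unprofitable

From now on, firm 2 is at $1-b$ and firm 1 is at $a$, and we write $\delta=b-1/4$. Proposition 10 will show that when $a=b$, twice the profit of each firm is at least $1-40\delta^2$. Here we show that distant locations fall short of this.

**Proposition 3.** *Let $0.015\le\delta\le0.022$ and $a\notin[0.25,0.32]$. In the equilibrium of Proposition 2, $2\pi_1<1-40\delta^2$.*

*Proof.* Suppose not, and put $t=n_1-1$. By part (b),
$$t\ge\sqrt{1-40\delta^2}-1\ge-20.2\delta^2.$$
If firm 1 is to the right of firm 2, part (a) gives $n_1\le1+(2b-1)/3<0.85$, a contradiction. So $x_1=a$ and $x_2=b$.

By (a), $\ell_2=2\delta+t-t^2/2+c_2$. The function $2\delta+t-t^2/2-1.55\delta(1+t)$ is positive at $t=-20.2\delta^2$ and increasing for $t\le1/3$. We may therefore apply (c) with $\ell=1.55\delta n_1$, which gives
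$$c_2\ge\frac{1.55^2\delta^2}{0.563\cdot0.523}\ge8\delta^2.$$
If $a<1/4$, then (a) gives $t\le-(\delta+16\delta^2)/3<-20.2\delta^2$, again a contradiction.

It remains to consider $a>0.32$. Write $\ell=\ell_1$, $h=1-n_2<1$, and $\alpha=(1-h)^2/2$. Part (a) and the definition of $\ell_1$ give
$$h=\frac{a-b+2c_1+c_2}3=t+c_1+c_2,\qquad \ell=t+a+b-\alpha=2\delta+3t+c_2+2h-\frac{h^2}2. \tag{3}$$
In particular, $h>0$ and $\ell>0$. Part (b) now gives $t\ge\sqrt{1+\ell^2-40\delta^2}-1$.

If $\ell\ge1/2$, this implies $t\ge0.21\ell$. Since $h\ge t$ and $t\le1/3$, (3) would give $\ell\ge5t-t^2/2>\ell$. Thus $\ell<1/2$, and consequently
$$t\ge0.47\ell^2-20.2\delta^2.$$
We have $\delta-20.2\delta^2\ge0.0104$ and $a-b+c_2\ge0.0518$. Hence (3) and part (c) give
$$h\ge\frac{0.0518+2c_1}3,\qquad a-\ell\le\alpha-0.2604-0.47\ell^2,\qquad \frac{\ell}{c_1}\le\frac{(2(a-\ell)+2.4\ell)(\alpha+2\ell/3)}{\ell}.$$

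We apply these inequalities four times, together with $a>0.32$, starting from $c_1\ge0$ and $\ell\ge0$. Once $a-\ell$ and $\alpha$ are replaced by their upper bounds, the last expression is convex in $\ell$. So it suffices to evaluate it at $1/2$ and at the current lower bound on $\ell$.

| Round | $h\ge$ | $\alpha\le$ | $a-\ell\le$ | $\ell\ge$ | $c_1/\ell\ge$ |
|---|---|---|---|---|---|
| 1 | 0.017 | 0.484 | 0.224 | 0.096 | 0.258 |
| 2 | 0.033 | 0.468 | 0.204 | 0.116 | 0.309 |
| 3 | 0.041 | 0.460 | 0.194 | 0.126 | 0.335 |
| 4 | 0.045 | 0.457 | 0.190 | 0.130 | 0.345 |

It follows that $h=t+c_1+c_2\ge h_1$, where $h_1=0.34\ell+0.47\ell^2-12.2\delta^2$ lies in $(0,0.575\ell]$. Substituting into the last expression in (3),
$$\ell\ge2\delta-77\delta^2+0.68\ell+2.18\ell^2\ge0.0067+0.68\ell+2.18\ell^2.$$
This is false for every $\ell\ge0.13$. ∎

## 6 Solving for prices near the quartiles

### 6.1 Four equations for an equilibrium

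Let $(x_1,x_2)=(a,b)$ lie in the rectangle $\mathcal R=[0.25,0.32]\times[0.25,0.272]$. Our unknown is $v=(\beta_1,\beta_2,\alpha_1,\alpha_2)$, where $\beta_j$ and $\alpha_j$ will be the highest and lowest prices of firm $j$. We reuse the letters $\ell_j$ and $c_j$ for quantities that play the same roles as before. Define
$$\ell_j=\max(0,\beta_j-z-\alpha_i),\qquad r_j=\beta_j-\ell_j,\qquad\tau_j=\ell_j/x_j,$$
$$\kappa_j=\frac1{2x_j}\int_0^{\ell_j}\Big(\frac{\beta_j^2}{(\beta_j-s)^2}-1\Big)e^{-(\ell_j-s)/(2x_j)}ds,\qquad \gamma_j=2+\frac{\ell_j^2}{r_j}+\kappa_j(r_j-\alpha_j),$$
$$c_j=\frac1{2x_j}\int_0^{\ell_j}s\Big(\frac{\gamma_i}{\alpha_i+s}-\kappa_i\Big)e^{-(\ell_j-s)/(2x_j)}ds.$$
The equations are
$$2\beta_i-m_i-\beta_j+c_j=0,\qquad \alpha_i-\beta_i^2/\gamma_i=0\qquad(i=1,2). \tag{4}$$
The first pair is equivalent to
$$\beta_i=1+(x_i-x_j-c_i-2c_j)/3. \tag{5}$$
Call a solution *admissible* if
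$$\beta_1\in[0.98,1.025],\quad\beta_2\in[0.93,1.01],\quad\alpha_j/\beta_j\in[0.45,0.55],\quad\tau_1\le0.46,\quad\tau_2\le0.25.$$
For example, $v=(1,1,\frac12,\frac12)$ is an admissible solution at $a=b=1/4$. The next lemma is proved in Appendix A.

**Lemma 4.** *An admissible solution satisfies all the admissibility inequalities strictly. It has $\ell_1,\ell_2>0$ unless $a=b=1/4$. It also satisfies $\tau_j\gamma_i/(2(\alpha_i+\ell_j))\le0.9$ and the following bounds.*

| $j$ | $\ell_j\le$ | $r_j\ge$ | $\alpha_j\in$ | $\kappa_j\le$ | $\gamma_j\in$ | $c_j\le$ |
|---|---|---|---|---|---|---|
| 1 | 0.1472 | 0.8328 | [0.469, 0.526] | 0.045 | [2, 2.047] | $0.45\ell_1$ |
| 2 | 0.068 | 0.862 | [0.429, 0.511] | 0.0103 | [2, 2.012] | $0.25\ell_2$ |

*Finally, $\kappa_j\ge0.45\tau_j\ell_j$ and $c_j\ge0.75\tau_j\ell_j$.*

**Proposition 5.** *An admissible solution with $\ell_1,\ell_2>0$ gives a price equilibrium in which*
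$$2\pi_i=\frac{\beta_i^2}{1+\kappa_i}.$$
*Firm $i$ charges a price in $[\alpha_i,\alpha_i+\ell_j]$ with probability $\kappa_j/(1+\kappa_j)$, and a price in $[r_i,\beta_i]$ otherwise.*

*Proof.* We construct firm $j$'s strategy from a high part and a low part.

For the high part, let $I$ solve
$$2x_jI'+I=s\Big(\frac{\gamma_i}{\alpha_i+s}-\kappa_i\Big),\qquad I(0)=0,\qquad0\le s\le\ell_j.$$
Then $I\ge0$, $I'(0)=0$ and $I(\ell_j)=c_j$. Lemma 4 gives $I'\le0.9$, and so
$$2x_jI''=\beta_i^2/(\alpha_i+s)^2-\kappa_i-I'>0.$$
Define a probability measure $H_j$ by $H_j[r_j,r_j+s]=I'(s)$ for $s<\ell_j$, with the remaining mass at $\beta_j$. Its mean is $\beta_j-c_j=2\beta_i-m_i$.

For the low part, let $M$ solve
$$2x_iM'+M=\beta_i^2/(\beta_i-s)^2-1,\qquad M(0)=0,\qquad0\le s\le\ell_i.$$
The right side increases from zero, so $M$ is increasing. Also $M(\ell_i)=\kappa_i$. Define an atomless measure $Q_j$ on $[r_i-z,\beta_i-z]=[\alpha_j,\alpha_j+\ell_i]$ by $Q_j[\beta_i-z-s,\beta_i-z]=M(s)$.

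Firm $j$ plays $(H_j+Q_j)/(1+\kappa_i)$. Put $d(p)=2D_i(p,H_j+Q_j)$. It suffices to show that $pd(p)\le\beta_i^2$ for all $p$, with equality on $[\alpha_i,\beta_j-z)\cup[r_i,\beta_i]$. We use $z\ge0.408$, which implies $\beta_j-z<r_i$, $\beta_i-z<r_j$ and $\beta_i-2z<0.21$.

1. Let $p=\beta_i-s\in[r_i,\beta_i]$. Then $H_j$ contributes $2\beta_i-p$ to $d(p)$, and $Q_j$ contributes $2x_iM(s)+\int_0^sM=s^2/(\beta_i-s)$. The total is $\beta_i^2/p$.

2. Let $p>\beta_i$. Then $Q_j$ contributes nothing. If $p\le\beta_j+z$, we have $m_i+q-p\ge2x_i-\ell_j>0$ on the support of $H_j$, so $d(p)\le2\beta_i-p\le\beta_i^2/p$. For larger $p$, $d(p)=0$.

3. Let $\beta_j-z\le p\le r_i$. Here $d$ is affine with slope $-(1+\kappa_i)$. Since $M'(\ell_i)\ge0$, we have $1+\kappa_i\le\beta_i^2/r_i^2$. So $d(p)\le\beta_i^2/p$ by convexity of the right side.

4. Let $p=\alpha_i+s$ with $0\le s<\ell_j$. By (1), $H_j$ contributes $2-s(\gamma_i/p-\kappa_i)$. The contribution of $Q_j$ is $\ell_i^2/r_i+\kappa_i(r_i-p)=\gamma_i-2-\kappa_is$. The total is $\gamma_i\alpha_i/p=\beta_i^2/p$.

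5. Let $p<\alpha_i$. For $p\ge0.21$, the function $pd(p)=p(\gamma_i+\kappa_i(\alpha_i-p))$ increases to $\beta_i^2$. For $p<0.21$, we have $pd(p)\le0.42(1+\kappa_i)<\beta_i^2$. ∎

### 6.2 A comparison principle

Next we differentiate the definitions at an admissible solution, treating $a$, $b$ and $v$ as independent variables. When $\ell_j>0$, we have $d\ell_j=d\beta_j-d\alpha_i+da+db$. The following lemma is also proved in Appendix A.

**Lemma 6.** *At an admissible solution with $\ell_1,\ell_2>0$,*
$$d\kappa_j=K_j\,d\ell_j-\kappa_j\big(\mu_j\,d\beta_j+\nu_j\,dx_j/x_j\big),$$
$$dc_j=U_j\,d\ell_j+c_j\big(-\omega_j\,d\alpha_i-\tilde\nu_j\,dx_j/x_j+\zeta_j\big),$$
*and $d(\alpha_j-\beta_j^2/\gamma_j)$ is a positive multiple of*
$$S_j=d\alpha_j-A_j\,d\beta_j+\varepsilon_j\,d\ell_j-g_j\,dx_j.$$
*Here $\zeta_j$ is $\chi_j\,d\ell_i$ plus a linear form in $d\beta_i,d\alpha_i,dx_i$ whose coefficients have absolute value at most $0.03$. The other coefficients satisfy*
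$$1.77\kappa_j/\ell_j\le K_j\le1.31\tau_j,\qquad1.65c_j/\ell_j\le U_j\le2c_j/\ell_j,$$
$$0\le\mu_j\le1.3,\qquad1-\tau_j/2\le\nu_j,\tilde\nu_j\le1,\qquad1.5\le\omega_j\le2.4,\qquad0\le\chi_j\le0.22,$$
$$A_1\in[0.94,1.05],\qquad A_2\in[0.92,1.02],\qquad0\le g_j\le\varepsilon_j\le0.39\tau_j.$$
*In particular, $U_1\le0.9$, $U_2\le0.5$, $c_1\le0.09U_1$ and $c_2\le0.042U_2$.*

The system is continuously differentiable at $a=b=1/4$ as well, because $\kappa_j$, $c_j$ and $\gamma_j-2$ vanish to second order at $\ell_j=0$. There, $dc_j=0$ and $S_j=d\alpha_j-d\beta_j$.

Write $R_i=2\,d\beta_i-dm_i-d\beta_j+dc_j$ for the differential of the first expression in (4).

**Lemma 7.** *At an admissible solution, the Jacobian $J$ of (4) with respect to $v$ is invertible, and $J^{-1}$ has nonnegative entries.*

*Proof.* Set $da=db=0$, and match the rows $R_1,R_2,S_1,S_2$ with the variables $\beta_1,\beta_2,\alpha_1,\alpha_2$. The off-diagonal entries of $R_i$ are $U_j-1$, $-c_j\chi_j$, and a number at most $-U_j-1.47c_j$. Those of $S_i$ are $\varepsilon_i-A_i$, $-\varepsilon_i$ and $0$. All of these are nonpositive.

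At the vector $(1,1,1.1,1.1)$ we have $R_i\ge1-0.09-0.067\cdot2.8>0$ and $S_i\ge1.1-1.05-0.02>0$. A matrix with nonpositive off-diagonal entries that maps some positive vector to a positive vector has a nonnegative inverse [BP94, Chapter 6]. ∎

**Corollary 8.** *There is a continuously differentiable family $v(a,b)$ of admissible solutions on $\mathcal R$. It is smooth for $b>1/4$, and it treats the two firms identically when $a=b$.*

*Proof.* The set of triples $(a,b,v)$ with $v$ an admissible solution is compact. By Lemmas 4 and 7 and the implicit function theorem, its projection to $\mathcal R$ is a local homeomorphism, and hence a covering. Since $\mathcal R$ is simply connected, there is a section through the solution $(1,1,\frac12,\frac12)$ at the corner. Its regularity follows from the implicit function theorem.

The set of $b$ for which $v(b,b)$ is symmetric is closed and contains $1/4$. It is also open, because exchanging the firms gives another solution and solutions are locally unique. ∎

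## 7 Small moves are unprofitable

Along this family, let
$$w(a,b)=2\pi_1=\beta_1^2/(1+\kappa_1).$$
A prime will denote a derivative in $a$, and we write $L_j=\ell_j'=1+\beta_j'-\alpha_i'$.

We use Lemma 7 as follows. Set $da=1$ and $db=0$. Call a vector $dv$ an *upper estimate* if it makes $R_1,R_2,S_1,S_2$ all nonnegative, and a *lower estimate* if it makes them all nonpositive. The true derivative $v'$ makes them zero. So $v'$ lies below every upper estimate and above every lower estimate, coordinate by coordinate.

To pass from $v$ to profit, fix a point $(a_0,b)$ and put
$$W=\beta_1^2-w(a_0,b)(1+\kappa_1),$$
regarded as a function of $a$ and $v$. By Lemma 6, its gradient in $v$ at this point is nonnegative. Along the family of solutions, $W=(1+\kappa_1)(w-w(a_0,b))$.

### 7.1 Profit is single-peaked

**Proposition 9.** *Let $(a_0,b)\in\mathcal R$ with $b>1/4$. If $w'(a_0,b)=0$, then $w''(a_0,b)<0$.*

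*Proof.* We first bound the derivatives at $a_0$, and then compare second derivatives.

**First derivatives.** The vector $(0.35,-0.32,0.37,-0.29)$ is an upper estimate. It has $d\ell_1=1.64$ and $d\ell_2=0.31$, so Lemma 6 gives
$$dc_1\ge U_1(1.64-0.09\cdot4.1)\ge0,\qquad dc_2\ge U_2(0.31-0.042)\ge0.$$
Hence $R_1=0.02+dc_2>0$ and $R_2=0.01+dc_1>0$. Also $S_1\ge0.37-0.35A_1>0$ and $S_2\ge0.32A_2-0.29>0$. It follows that
$$\beta_1'\le0.35,\qquad\beta_2'\le-0.32,\qquad\alpha_2'\le-0.29.$$

The condition $w'=0$ says that $\kappa_1'=2(1+\kappa_1)\beta_1'/\beta_1$. By Lemma 6, this reads
$$\Big(\frac{2(1+\kappa_1)}{\beta_1}+\kappa_1\mu_1-K_1\Big)\beta_1'=K_1(1-\alpha_2')-\frac{\kappa_1\nu_1}{a_0}>0.$$
So $\beta_1'>0$ and $0<\kappa_1'\le2.14\beta_1'$. Moreover $L_1\ge1.29$, and $S_1=0$ then gives $\alpha_1'\le1.05\beta_1'$.

From $R_1=0$ we get $L_2=2\beta_1'+c_2'-\alpha_1'\ge c_2'+0.95\beta_1'$. Therefore
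$$c_2'\ge U_2\big(L_2-0.042(2.6\beta_1'+0.03)\big)\ge U_2(c_2'-0.002).$$
Since $U_2\le1/2$, both $c_2'$ and $L_2$ are at least $-0.002$. Differentiating (4) and (5) now gives
$$c_1'+3\beta_1'=1-2c_2'\le1.004,\qquad-\beta_2'=\frac{1+c_1'-\beta_1'}2\le1.002-2\beta_1'. \tag{6}$$

Put $X=\tau_1(1.65L_1-\tau_1)>0$. The bounds so far imply $-\omega_1\alpha_2'+\zeta_1\ge0$. Lemmas 4 and 6 therefore give
$$c_1'\ge0.75X,\qquad\kappa_1'\ge0.45\tau_1(1.77L_1-1.15\tau_1)\ge0.45X.$$
Thus $\beta_1'\ge0.21X$, and (6) yields $X<0.73$. From $S_2=0$ and (6),
$$L_1=1+\beta_1'-A_2\beta_2'+\varepsilon_2L_2\ge1.459+0.54\beta_1'+0.46c_1'\ge1.459+0.458X.$$
If $\tau_1\ge0.28$, then $X\ge0.28(1.65L_1-0.28)\ge0.595+0.211X$, which forces $X>0.75$. So $\tau_1<0.28$ and $\varepsilon_1<0.11$.

The same expressions for $L_1$ and $L_2$ give upper bounds. Using $3\beta_1'+2c_2'\le1$,
$$L_1\le2.023+0.1\max(L_2,0),\qquad L_2\le1.06\beta_1'+c_2'+0.11L_1\le0.5+0.11L_1.$$
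Collecting these facts, we have at $a_0$
$$
\begin{gathered}
\tau_1<0.28,\quad\ell_1<0.09,\quad1.45\le L_1\le2.1,\quad-0.01\le L_2\le0.74,\quad\kappa_1'>0,\\
0<\beta_1'\le0.35,\quad-1.01\le\beta_2'<0,\quad-0.37\le\alpha_1'\le1.05\beta_1',\quad-1.1\le\alpha_2'<0.
\end{gathered}\tag{7}
$$

**Second derivatives.** Consider the test path
$$\tilde v(a)=v(a_0,b)+(a-a_0)\,v'(a_0,b)+\tfrac12(a-a_0)^2\,(0.3,\,0,\,0,\,1.8).$$
It need not solve (4), but the functions $\kappa_j,\gamma_j,c_j$ are defined along it. In Appendix B we deduce from (7) that, along this path at $a_0$,
$$c_1''\ge0.3,\quad c_2''\ge-0.6,\quad(\beta_1^2/\gamma_1)''\le0,\quad(\beta_2^2/\gamma_2)''\le1.8,\quad\kappa_1''\ge1.8. \tag{8}$$

The first four inequalities say that the left sides of (4) have nonnegative second derivatives along $\tilde v$. Along $v$ these second derivatives vanish. The two paths agree to first order, so $J(\tilde v''-v'')\ge0$, and Lemma 7 gives $v''\le\tilde v''$.

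Since $W$ has a nonnegative gradient in $v$, its second derivative along $v$ is at most its second derivative along $\tilde v$. As $w\ge0.9$, the latter is at most
$$2(0.35)^2+2(1.025)(0.3)-0.9\cdot1.8<0.$$
Hence $w''(a_0,b)<0$. ∎

### 7.2 Locating the peak

The last ingredient concerns symmetric locations, and is proved in Appendix C.

**Proposition 10.** *For $a=b\in[0.265,0.272]$ we have $w(b,b)\ge1-40\delta^2$, and the price distribution satisfies the bounds in Theorem 1. Moreover,*
$$w'(0.265,0.265)>0>w'(0.272,0.272).$$

*Proof of Theorem 1.* By continuity, there is an $x^*\in(0.265,0.272)$ with $w'(x^*,x^*)=0$. By Proposition 9, $x^*$ is the only critical point of $w(\cdot,x^*)$ on $[0.25,0.32]$, and it is the unique maximizer on that interval.

Choose price equilibria as follows. At the locations $(a,1-x^*)$ with $a\in[0.25,0.32]$, use Proposition 5 with the solution $v(a,x^*)$. At $(x^*,1-a)$, use its mirror image. These choices agree at $a=x^*$ by Corollary 8. At all other pairs of distinct locations use Proposition 2, and at equal locations use zero prices.

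A move by firm 1 within $[0.25,0.32]$ strictly lowers its profit by the first paragraph. A move to its rival's location earns zero. Any other move strictly lowers its profit by Propositions 3 and 10. The same holds for firm 2 by symmetry. ∎

## 8 Conclusion

We have shown that Hotelling's original game has an equilibrium with deterministic locations. The firms move slightly past the quartiles, and stop where the lower prices needed to limit undercutting offset the gain in market share.

Several questions remain. We have not shown that this is the only equilibrium with pure locations, and we have not treated the equilibrium with random locations computed in [OP87]. It would also be interesting to know whether the comparison principle extends to nonuniform distributions of consumers.

## Appendix A. Missing proofs from Section 6

A quantity without a subscript belongs to firm $j$. Write $\langle\phi\rangle=\int_0^12u\,\phi(u)\,du$, and put
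$$N=\frac{\ell^2}{4x},\quad q=\beta-u\ell,\quad p=\alpha_i+u\ell,\quad E=e^{-(1-u)\tau/2},\quad k=\frac{\beta+q}{q^2},\quad f=\frac{\gamma_i}p-\kappa_i.$$
The substitution $s=u\ell$ gives
$$\kappa=N\langle kE\rangle,\qquad c=N\langle fE\rangle. \tag{9}$$
For convex $\phi$, such as $E$ and $E/p$, we have
$$\phi(2/3)\le\langle\phi\rangle\le\big(\phi(0)+2\phi(1)\big)/3. \tag{10}$$

**Proof of Lemma 4.** Admissibility gives the stated bounds on $\ell_j$ and $r_j$, as well as $N_1\le0.01693$ and $N_2\le0.00425$. The function $k$ increases in $u$. Its value $k(1)$ is at most $2.62$ for firm 1 and $2.42$ for firm 2, and
$$k(1)(r-\alpha)=(1+\beta/r)(1-\alpha/r)\le2.18\cdot0.55<1.2.$$
Hence $\kappa\le k(1)N$ and
$$0\le\gamma-2\le(4x/r+1.2)N\le2.74N. \tag{11}$$
These give the bounds on $\kappa$, $\gamma$ and $\alpha=\beta^2/\gamma$. In particular, $0.429\le p\le0.66$.

By (10),
$$\langle kE\rangle\ge\frac2\beta e^{-\tau/6}\ge1.8,\qquad\langle fE\rangle\ge\frac{2e^{-\tau/6}}{\alpha_i+2\ell/3}-\kappa_i\ge3, \tag{12}$$
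which gives the lower bounds on $\kappa$ and $c$.

Next, $p/E\ge(\alpha_i+u\ell)(1+(1-u)\tau/2)$. This expression is concave in $u$, and is at least $\alpha_i(1+0.475\tau)$ at both endpoints. So $c/\ell$ (when $\ell>0$) and $\tau\gamma_i/(4(\alpha_i+\ell))$ are both at most
$$\frac{\tau\gamma_i}{4\alpha_i(1+0.475\tau)}.$$
This is at most $0.45$ for $j=1$ and $0.25$ for $j=2$.

It remains to prove strictness and positivity. Let $T_j=(5x_j+x_i)/3-1/2\ge0$. By (5),
$$\beta_j-z-\alpha_i=T_j+\frac{c_j-c_i}3-\frac{(1-\beta_i)^2}2+\frac{\alpha_i(\gamma_i-2)}2. \tag{13}$$
By (11) and (12), the last term lies in $[0,c_i/3]$. Thus $\ell_j\le T_j+c_j/3$, and so
$$\ell_1\le T_1/0.85,\quad\ell_2\le12T_2/11,\quad c_1\le0.53T_1,\quad c_2\le0.273T_2. \tag{14}$$
On $\mathcal R$ these give $\tau_1\le0.456$ and $\tau_2\le0.241$. Substituting (14) into (5) gives affine bounds on the $\beta_j$. Their values at the corners of $\mathcal R$ show that $\beta_1\in[0.983,1.024]$ and $\beta_2\in[0.933,1.008]$. Also $\alpha/\beta=\beta/\gamma\in[0.46,0.52]$. So all the admissibility inequalities are strict.

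Finally, $T_i\le5T_j$ and $|a-b|\le3T_j$. Hence $c_i\le2.65T_j$, and $|1-\beta_i|\le\min(0.07,\,2.24T_j)$ by (5). Then (13) gives $\ell_j\ge0.03T_j$, which is positive except at $a=b=1/4$. ∎

**Proof of Lemma 6.** For each fixed $u$,
$$d\log(kE)=-\Big(\frac2q-\frac2{\beta+q}\Big)d\beta+u\Big(\frac2q-\frac1{\beta+q}\Big)d\ell-\frac{1-u}2d\tau, \tag{15}$$
where $d\tau=(d\ell-\tau\,dx)/x$. The first bracket lies in $[0,1.3]$ and the second is positive. Add $d\log N=2\,d\ell/\ell-dx/x$, and average with weight proportional to $ukE$. This gives the formula for $d\kappa$, the bounds on $\mu$ and $\nu$, and $K\ge(2-\tau/2)\kappa/\ell\ge\kappa/x$.

Differentiating the original integrals in their upper limits gives
$$K=\frac{\beta^2/r^2-1-\kappa}{2x}\le\frac{\tau k(1)}2,\qquad U=\frac{\ell f(1)-c}{2x}. \tag{16}$$
Hence, for any number $y$,
$$d\gamma-y\,d\kappa=K(2x+r-\alpha-y)\,d\ell+B_y\,d\beta-\kappa\,d\alpha-\kappa\nu(r-\alpha-y)\frac{dx}x, \tag{17}$$
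where $B_y=\kappa-\ell^2/r^2-\kappa\mu(r-\alpha-y)$.

Taking $y=0$ gives the formula for $S_j$, with
$$A=\frac{2\beta-\alpha B_0}{\gamma-\alpha\kappa},\qquad\varepsilon=\frac{\alpha K(2x+r-\alpha)}{\gamma-\alpha\kappa},\qquad g=\frac{\alpha\kappa\nu(r-\alpha)}{x(\gamma-\alpha\kappa)}. \tag{18}$$
Both $\kappa(1-\mu(r-\alpha))$ and $\ell^2/r^2$ lie in $[0,2.62N]$, so $|B_0|\le2.62N$. Also $\alpha/(\gamma-\alpha\kappa)\le0.267$, and
$$\kappa(r-\alpha)/x\le K(2x+r-\alpha)\le\tfrac\tau2\big(2xk(1)+1.2\big). \tag{19}$$
The bounds on $A$, $\varepsilon$ and $g$ follow.

For $c$, we have for each fixed $u$
$$d\log(fE)=\zeta(u)-\omega(u)\,dp-\frac{1-u}2d\tau,\qquad \omega(u)=\frac{\gamma_i}{p(\gamma_i-p\kappa_i)},\quad\zeta(u)=\frac{d\gamma_i-p\,d\kappa_i}{\gamma_i-p\kappa_i}. \tag{20}$$
Here $\gamma_i-p\kappa_i\ge1.97$ and $1/p\le\omega(u)\le1.02/p$. So $\omega(u)\in[1.5,2.4]$, and $0\le u\ell\omega(u)+(1-u)\tau/2\le0.35$.

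To bound $\zeta(u)$, apply (17) to firm $i$ with $y=p$. We have $\beta_i-2\alpha_i=\beta_i-2\beta_i^2/\gamma_i\in[-0.026,0.071]$, so
$$r_i-\alpha_i-p\in[-0.25,0.071].$$
The coefficient of $d\ell_i$ in $\zeta(u)$ is therefore nonnegative and at most $0.603\cdot0.711/1.97<0.22$. The other three coefficients have absolute value at most $1.325\cdot2.62N_i/1.97<0.03$. Adding $d\log N$ to (20) and averaging with weight proportional to $ufE$ completes the proof. ∎

## Appendix B. Missing estimates from Section 7.1

We prove (8). All derivatives are taken along the test path at $a_0$, so $\ell_1''=-1.5$ and $\ell_2''=0$. Put $\Lambda=L-\tau x'$. Then $\Lambda_2=L_2$ and $\Lambda_1=L_1-\tau_1\in[1.17,2.1]$.

By (7), both firms have $\ell\le0.09$, $q\ge0.86$, $\beta+q\ge1.79$, $k\le2.42$ and $\kappa\le0.016$. Lemma 6 and equations (16), (17) and (19) give
$$0<\kappa_1'\le0.34L_1\le0.72,\qquad|\kappa_2'|\le0.24,\qquad-0.02\le\gamma_1'\le0.83,\qquad|\gamma_2'|\le0.26.$$

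For a function $G=N\langle e^\Psi\rangle$, differentiating twice gives
$$4xG''=\Big\langle e^\Psi\big[2\Lambda^2+2\ell\ell''+2\ell(L+\Lambda)\Psi'+\ell^2(\Psi'^2+\Psi'')\big]\Big\rangle. \tag{21}$$
For firm 2, the bracket equals $2(L+\ell\Psi')^2+\ell^2(\Psi''-\Psi'^2)$. Hence for that firm,
$$G''\ge G\min_u(\Psi''-\Psi'^2). \tag{22}$$
We also have $\tau'=\Lambda/x$, $\tau_2''=0$, and $-\tau_1''/2=0.75/a_0+\Lambda_1/a_0^2\in[0,37]$.

**Bounds on $\kappa_j''$.** Take $\Psi=\log(kE)$. The second bracket in (15) is now at most $1.8$, so $|\Psi'|\le4.7$. Next,
$$(\log k)''=\frac{\beta''+q''}{\beta+q}-\Big(\frac{\beta'+q'}{\beta+q}\Big)^2+2\Big(\frac{q'}q\Big)^2-\frac{2q''}q.$$
Since $|q'|\le2.1$, $|\beta'+q'|\le2.8$ and $0\le\beta''\le q''\le1.8$, this lies in $[-7,14]$. Thus $-7\le\Psi''\le51$.

For both firms, (21) gives $\kappa_j''\le2.42(8.82+3.56+0.6)<32$. For firm 2, (22) gives $\kappa_2''\ge-0.3$.

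For firm 1, (15) gives $\ell\Psi'\ge-0.042-0.14\Lambda$. The bracket in (21) is then at least
$$2\Lambda^2-0.27-2(2\Lambda+0.28)(0.042+0.14\Lambda)-0.06,$$
which exceeds $1.3$ for $\Lambda\ge1.17$. By (12), $\kappa_1''\ge1.8\cdot1.3/1.28>1.8$.

**Bounds on $(\beta_j^2/\gamma_j)''$.** We use the identities
$$\gamma''=\frac2r\Big(L-\frac{\ell r'}r\Big)^2+\frac{2\ell\ell''}r-\frac{\ell^2r''}{r^2}+\kappa''(r-\alpha)+2\kappa'(r-\alpha)'+\kappa(r-\alpha)'',$$
$$\Big(\frac{\beta^2}\gamma\Big)''=\frac2\gamma\Big(\beta'-\frac{\beta\gamma'}\gamma\Big)^2+\frac{2\beta\beta''}\gamma-\frac\alpha\gamma\gamma''.$$

For firm 1, we have $r\ge0.89$, $r'<0$, $r''=(r-\alpha)''=1.8$, and $(r-\alpha)'\ge-L_1-0.02$. Hence
$$\gamma_1''\ge1.95L_1^2-0.33-0.69L_1^2\ge2.3,$$
$$(\beta_1^2/\gamma_1)''\le0.19+0.31-0.229\cdot2.3<0.$$

For firm 2, we have $r''=0$, $r-\alpha\le0.56$, $|(r-\alpha)'|\le1.75$, and $(r-\alpha)''=-1.8$. Hence
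$$\gamma_2''\ge-0.17-0.84-0.02\ge-1.1,$$
$$(\beta_2^2/\gamma_2)''\le1.15^2+0.256\cdot1.1<1.8.$$

**Bounds on $c_j''$.** Take $\Psi=\log(fE)=\log\Theta-\log p-(1-u)\tau/2$, where $\Theta=\gamma_i-p\kappa_i\ge1.98$. For $j=1$, we have $p'=(1-u)\alpha_2'+u(1+\beta_1')\in[-1.1,\,1.35u]$. For $j=2$, we have $p'=\alpha_1'+uL_2\in[-0.38,\,0.37+0.74u]$. In both cases $0\le p''\le1.8$.

The bounds above give $|\Theta'|\le1.4$ and
$$\Theta''=\gamma_i''-p\kappa_i''-2p'\kappa_i'-p''\kappa_i\ge-1.1-21.2-2-0.03.$$
So $(\log\Theta)''\ge-13$. Since $-(\log p)''\ge-p''/p\ge-4.2$, we get $\Psi''\ge-18$.

For $j=2$, we have $\zeta(u)\in[-0.06,0.52]$, and (20) gives $|\Psi'|\le3$. By (22), $c_2''\ge-0.017\cdot27>-0.6$.

For $j=1$, we have $\zeta(u)\ge-0.07$, and (20) gives
$$\ell\Psi'\ge-0.007-0.292u-0.14\Lambda(1-u)\ge-0.31.$$
The bracket in (21) is then at least $2\Lambda^2-0.27-0.62(2\Lambda+0.28)-0.15$, which exceeds $0.69$ for $\Lambda\ge1.17$. By (12), $c_1''\ge3\cdot0.69/1.28>0.3$. This proves (8). ∎

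## Appendix C. Numerical bounds at symmetric locations

**Proof of Proposition 10.** When $a=b$ we drop all subscripts. Equations (5) and (13) become
$$\beta=1-c,\qquad\ell=2\delta-c^2/2+\alpha(\gamma-2)/2.$$
By (14), $\ell\le24\delta/11\le0.048$, and so $c\le\ell/4\le0.012$. Thus $r\ge0.94$ and $k(1)\le2.19$. By (11), $\gamma-2\le2.36N\le0.006$, so $\alpha\in[0.4866,0.5]$.

Since $\gamma-2\ge\ell^2$, we have $\ell\ge2\delta$. Since $N\le\ell^2/1.06\le0.1\delta$, we also have $\ell\le2\delta+0.59N\le2.06\delta$. Hence $N\le4.01\delta^2$, $\ell\ge0.03$ and $\tau\ge0.113$. By (10),
$$\langle fE\rangle\le\frac{2.006}3\Big(\frac{0.9451}{0.4866}+\frac2{0.5166}\Big)\le3.89.$$
Together with (12), this gives
$$2\delta\le\ell\le2.06\delta,\qquad3N\le c\le3.89N,\qquad1.8N\le\kappa\le2.19N. \tag{23}$$
Therefore $w\ge1-2c-\kappa\ge1-9.97N\ge1-40\delta^2$. We also get $0<\kappa<0.005$, $[r,\beta]\subset[0.94,1]$ and $[\alpha,\alpha+\ell]\subset[0.48,0.55]$, as required.

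To find the two signs, substitute (23) and $2\le\gamma\le2+2.36N$ into $\alpha=(1-c)^2/\gamma$, (16) and (18). This gives the following bounds, computed from top to bottom.

| | $b=0.265$ | $b=0.272$ |
|---|---|---|
| $\ell$ | [0.03, 0.0309] | [0.044, 0.0454] |
| $c$ | [0.0025, 0.0036] | [0.0053, 0.0074] |
| $\kappa$ | [0.0015, 0.002] | [0.0032, 0.0042] |
| $\gamma$ | [2, 2.0022] | [2, 2.0045] |
| $\alpha$ | [0.4958, 0.4976] | [0.4915, 0.4948] |
| $U$ | $\le0.217$ | $\ge0.286$ |
| $K$ | $\le0.12$ | $\ge0.166$ |
| $A$ | [0.994, 0.999] | [0.989, 0.997] |
| $\varepsilon$ | $\le0.03$ | $\ge0.04$ |
| $g$ | $\ge0$ | $\le0.002$ |

For the remaining coefficients we use the bounds in Lemma 6.

At $b=0.265$, take $dv=(0.14,-0.64,0.08,-0.66)$, so that $d\ell_1=1.8$ and $d\ell_2=0.28$. Then $dc_1\le0.391$ and $dc_2\le0.063$, and
$$R_1=dc_2-0.08<0,\qquad R_2=dc_1-0.42<0,$$
$$S_1\le0.08-0.139+0.054<0,\qquad S_2\le-0.66+0.64+0.009<0.$$
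So $dv$ is a lower estimate. Since $d\kappa_1\le1.8K\le0.216$ and $w\le1$, we get $W'\ge0.28\beta-0.216>0$. Hence $w'>0$.

At $b=0.272$, take $dv=(0.13,-0.68,0.06,-0.68)$, so that $d\ell_1=1.81$ and $d\ell_2=0.26$. Then
$$dc_1\ge0.286\cdot1.81-0.0074\cdot2.7>0.497,\qquad dc_2\ge0.286\cdot0.26-0.0074\cdot0.18>0.073.$$
Therefore
$$R_1=dc_2-0.06>0,\qquad R_2=dc_1-0.49>0,$$
$$S_1\ge0.06-0.1297+0.0724-0.002>0,\qquad S_2\ge-0.0075+0.0104>0.$$
So $dv$ is an upper estimate. Finally, $d\kappa_1\ge0.166\cdot1.81-0.0042\cdot3.85>0.284$ and $w\ge0.98$. Thus $W'\le0.26-0.98\cdot0.284<0$, and $w'<0$. ∎
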